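\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem*{main}{Main Theorem}
\newtheorem*{second}{Second Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\oc}{\mathcal O_C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\gr}{\mathbb G}
\newcommand{\tgr}{\widetilde{\mathbb G}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rank}{rank}

\title{On the Rationality of $SU(r,d)$ by Euclid's Algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

Fix a smooth projective irreducible complex curve $C$ of genus $g$ and a
line bundle $L$ of degree $d$ on it. Write $SU(r,L)$, or $SU(r,d)$, for
the moduli space of stable bundles of rank $r$ and determinant $L$. We
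give a short proof that $SU(r,d)$ is rational when $(r,d)=1$. The proof
uses extensions by trivial bundles, linear algebra, and Euclid's algorithm.

Following Tyurin's work in rank two, Newstead \cite{New} proved
rationality for $d\equiv\pm1\pmod r$, and for other coprime pairs under
conditions on $g$. Ballico \cite{Bal} proved stable rationality in the
coprime case. Boden and Yokogawa \cite{BY} bounded its level by means of
parabolic bundles, and so weakened the conditions on $g$. Using their
bound, Butler \cite{But} proved, with no condition on $g$, that $SU(r,d')$
is rational if $d'\equiv\pm d\pmod r$, $(r,d)=1$, and either
\begin{itemize}
\item[A)] $d$ divides $r\pm1$, or
\item[B)] $d$ divides $r-\delta$ for some $0<\delta<r$ all of whose prime
factors divide $r$.
\end{itemize}
King and Schofield \cite{KS} then settled the whole coprime case. Hoffmann
\cite{Hof1} streamlined their argument using stacks, and his version is the
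simplest earlier proof that we know.

Our proof of Butler's theorem makes no use of conditions A and B, so we
state the theorem in the form due to King and Schofield.

\begin{main}
Let $g\ge1$. If $(r,\deg L)=1$, then $SU(r,L)$ is rational. In particular,
$SU(r,d')$ is rational in cases {\rm A} and {\rm B}.
\end{main}

In genus $0$ there is nothing to discuss, since the moduli space is a point
for $r=1$ and is empty for $r>1$. With no extra work, the argument also
recovers the result of \cite{KS,Hof1} for a fixed determinant of any degree.

\begin{second}
Let $g\ge2$ and $h=(r,\deg L)$. Then $SU(r,L)$ is birational to
$SU(h,\oc)\times\mathbb A^{(r^2-h^2)(g-1)}$.
\end{second}

The proof is easiest to explain by going back to Newstead. Twist so that a
general $E\in SU(r,L)$ has $h^0(E)=k$ with $0<k<r$. Its sections give a
sequence
$$0\to\oc^{\,k}\to E\to F\to0,$$
and $E$ is determined by $F$ and a $k$-dimensional subspace of $H^1(F^*)$.
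So $SU(r,L)$ is birationally fibered in Grassmannians over $SU(r-k,L)$.
The trouble is that $r-k$ and $\deg L$ may have a common factor. Then the
base is not covered by induction, and the fibration need not be Zariski
locally trivial.

King and Schofield start from a different sequence, which presents $E$ as a
quotient of copies of an auxiliary vector bundle. To construct it they need
Hirschowitz's theorem on tensor products of general bundles, a refinement
of that theorem on the rank of a general homomorphism, and an
irreducibility statement for families of extensions \cite[\S2]{KS}. They
then carry a Brauer class through the induction (in \cite{Hof1}, a gerbe),
and link two applications of the inductive hypothesis by a Hecke
correspondence.

We need none of these steps. We keep Newstead's sequence and do the
induction on the total space of the fibration. A point of this space is a
bundle of some rank $r$, together with a $k$-dimensional subspace of a
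vector space attached to the bundle. Up to an affine factor, it does not
matter which vector space is used. If $k<r$, we take it to be a space of
sections and divide the bundle by the $k$ sections. This replaces $(r,k)$
by $(r-k,k)$. If $k\ge r$, we split off a fiber of the bundle from the
vector space. This replaces $(r,k)$ by $(r,k-r)$. These are the two steps
of Euclid's algorithm, and neither asks whether rank and degree are coprime.

What is new is this induction. Its ingredients have a history. Euclid's
algorithm with trivial subbundles is Atiyah's method in genus one
\cite{Ati}. Carrying extra structure through Newstead's induction is an
idea of Boden and Yokogawa \cite{BY}. Versions of Propositions 1 and 2 are
in Newstead \cite{New}, Grzegorczyk \cite{Grz}, Butler
\cite[Proposition 1]{But}, and the theory of coherent systems
\cite[\S3]{BGMMN}. Our choice of points in Proposition 1 resembles one made
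by Hu and Li \cite{HL}. Bundles of weight one and Proposition 3(a) are due
to King and Schofield \cite[Lemma 5.3]{KS}. The birational type of
Grassmannian fibrations like those in Proposition 4 was found by Hoffmann
\cite{Hof2}, using the method of \cite{KS}. Florence \cite{Flo} has a
similar reduction to a greatest common divisor for Grassmannians of
algebras. We prove all four propositions from the standard facts recalled
in \S1.

\section{Preliminaries}

Until the proof of the Main Theorem we assume $g\ge2$.

For irreducible varieties, $X\succeq Y$ means that $X$ is birational to
$Y\times\mathbb A^n$ for some $n\ge0$. This relation is transitive.

The projection $S\times C\to S$ is always called $p$.

We put $\chi(r,L)=\deg L-r(g-1)$. This is the Euler characteristic of a
bundle of rank $r$ and determinant $L$.

Twisting by a line bundle $A$ identifies $SU(r,L)$ with
$SU(r,L\otimes A^r)$ and adds $r\deg A$ to $\chi$. As the Jacobian is a
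divisible group, $SU(r,L)$ depends only on $r$ and on $\deg L$ modulo $r$.

We take two facts from the construction of the moduli space; see
\cite[Chapter 5]{NewBook} and \cite[\S4.3]{HuyL}.

\begin{itemize}
\item[(F1)] $SU(r,L)$ is a nonempty smooth irreducible variety of dimension
$(r^2-1)(g-1)$. Stability is an open condition in families. Every
automorphism of a stable bundle is a scalar.

\item[(F2)] For some $m$ there are a principal $PGL_m$-bundle
$R\to SU(r,L)$ and a $GL_m$-equivariant vector bundle $\cE$ on $R\times C$
with the following properties. A scalar $t\in GL_m$ acts on $\cE$ as
multiplication by $t$. The restriction of $\cE$ to $\{y\}\times C$ is the
bundle given by the image of $y$ in $SU(r,L)$. Any family of bundles in
$SU(r,L)$ parametrized by a variety $S$ is, locally on $S$, a pullback of
$\cE$.
\end{itemize}

Any pair $(R,\cE)$ as in (F2) will do. When we twist by $A$, we keep $R$
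and replace $\cE$ by $\cE\otimes A$.

\begin{defn}
Let $U\subset SU(r,L)$ be a nonempty open set and $R_U\subset R$ its
preimage. A \emph{bundle of weight $w$} on $SU(r,L)$ is a
$GL_m$-equivariant vector bundle $V$ on some $R_U$, on which each scalar
$t$ acts as $t^w$. We shrink $U$ whenever convenient.
\end{defn}

For $0\le k\le\rank V$, let $\tgr(k,V)\to R_U$ be the Grassmann bundle of
$k$-dimensional subspaces of $V$. Scalars act trivially on it, and we set
$$\gr(k,V)=\tgr(k,V)/PGL_m .$$
This quotient exists by descent along $R_U\to U$, because the relative
anticanonical bundle is equivariant and relatively ample
\cite[Proposition 7.1]{GIT}. It is an irreducible variety, fibered over $U$
in Grassmannians, and $\tgr(k,V)$ is a principal $PGL_m$-bundle over it.
If $k=0$ or $k=\rank V$, then $\gr(k,V)=U$. Again by descent, an
equivariant vector bundle of weight $0$ on $R_U$, or on $\tgr(k,V)$, comes
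from an ordinary vector bundle on $U$, or on $\gr(k,V)$.

We use three bundles of weight one.
\begin{itemize}
\item $\cE_x=\cE|_{R\times\{x\}}$, for a fixed $x\in C$. It has rank $r$.
\item $\cH^0_{r,L}=p_*\cE$, over the open set where $H^1(E)=0$, provided
this set is nonempty. It has fibers $H^0(E)$ and rank $\chi(r,L)$.
\item $\cH^1_{r,L}=R^1p_*\cE$, provided $\deg L<0$. A stable bundle of
negative degree has no sections, so this has fibers $H^1(E)$ and rank
$-\chi(r,L)$.
\end{itemize}
A point of $\gr(k,\cH^i_{r,L})$ is an isomorphism class of pairs $(E,W)$,
with $W\subset H^i(E)$ of dimension $k$. By the last property in (F2), a
family of such pairs over a variety $S$ defines a morphism
$S\to\gr(k,\cH^i_{r,L})$.

The following lemma is well known; compare \cite[Proposition 2.6]{NR}.

\begin{lemma}
Every vector bundle $E$ on $C$ belongs to a family of bundles with the same
determinant, parametrized by an affine space, whose general member is stable.
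\end{lemma}

\begin{proof}[Proof of Lemma 1]
Let $E$ have rank $r$ and determinant $L$, and choose $E'\in SU(r,L)$.
After twisting, we may assume that $E$ and $E'$ are generated by sections.
Then $r-1$ general sections of either bundle are independent at every point
of $C$, since dependence at a given point is a condition of codimension
two. So both bundles occur in the universal extension over the vector space
$\Ext^1(L,\oc^{\,r-1})$. Since stability is open, the general member of
this family is stable.
\end{proof}

\section{Some Propositions}

\begin{prop}
Let $0<k<r$ and $k\le\chi(r,L)$. Then there is an exact sequence
$$0\to\oc^{\,k}\to E\to F\to0$$
with $E\in SU(r,L)$, $F\in SU(r-k,L)$ and $H^1(E)=0$.
\end{prop}

\begin{proof}[Proof of Proposition 1]
Put $n=r-k$. We first find $F\in SU(n,L)$ with $H^1(F)=0$. We have
$\deg L\ge r(g-1)+k\ge2g-1$, so for $n=1$ we may take $F=L$. For $n\ge2$,
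write $L=L_1\otimes\dots\otimes L_n$ with all $\deg L_i\ge g-1$. In a
general such factorization each $L_i$ is a general line bundle of its
degree, so $H^1(\bigoplus L_i)=0$. Lemma 1 and semicontinuity now give $F$.
By Riemann--Roch,
$$h^0(F)=\chi(r,L)+k(g-1)\ge kg .$$

Next we choose distinct points $x_1,\dots,x_{kg}$, in $k$ consecutive
blocks of $g$, and a linear form $\ell_j$ on each fiber $F_{x_j}$. At step
$j$ there is a nonzero section $s$ of $F$ killed by
$\ell_1,\dots,\ell_{j-1}$, because $j-1<h^0(F)$. There is also a nonzero
holomorphic differential $\omega$ vanishing at the earlier points of the
current block, because there are fewer than $g$ of them. Let $x_j$ be a new
point where neither $s$ nor $\omega$ vanishes, and choose $\ell_j$ with
$\ell_j(s(x_j))\ne0$.

By construction the $\ell_j$ are independent on $H^0(F)$, and each block
imposes $g$ independent conditions on differentials. So if $D_i$ is the sum
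of the points in the $i$th block, then $B=\bigoplus_{i=1}^k\oc(D_i)$ has
$H^1(B)=0$ by Serre duality. Identify $T=B/\oc^{\,k}$ with
$\bigoplus_j\mathbb C_{x_j}$. The $\ell_j$ define a map $F\to T$ which is
onto on global sections. Define a vector bundle $E$ by
$$0\to E\to F\oplus B\to T\to0 .$$
The cohomology sequence gives $H^1(E)=0$. Since $B\to T$ is onto with
kernel $\oc^{\,k}$, so is the projection $E\to F$. In particular
$\det E\cong L$.

It remains to make $E$ stable. Put it in a family $\{E_t\}$ as in Lemma 1.
On a Zariski neighborhood of $E$ we have $H^1(E_t)=0$, and our $k$ sections
extend by cohomology and base change. On a smaller neighborhood they remain
independent at every point of $C$, and the quotient remains stable. A
general $t$ in this neighborhood gives the required sequence.
\end{proof}

\begin{prop}
Let $0<k<r$ and $k\le\chi(r,L)$. Then $\cH^0_{r,L}$ is defined, and
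$$\gr(k,\cH^0_{r,L})\quad\text{is birational to}\quad
\gr(k,\cH^1_{r-k,L^{-1}}).$$
Moreover $\rank\cH^1_{r-k,L^{-1}}\ge r$.
\end{prop}

\begin{proof}[Proof of Proposition 2]
Proposition 1 shows that $\cH^0_{r,L}$ is defined. We have
$\deg L\ge r(g-1)+k>r$, so $\cH^1_{r-k,L^{-1}}$ is defined and has rank
$\deg L+(r-k)(g-1)\ge r$. Call the two varieties $X$ and $Y$.

Let $X_0\subset X$ be the set of pairs $(E,W)$ for which $W\otimes\oc\to E$
is injective on every fiber and has stable cokernel $F$. It is nonempty by
Proposition 1. For such a pair, dualizing gives
\begin{equation}
0\to G\to E^*\to Z\otimes\oc\to0, \tag{$*$}
\end{equation}
where $G=F^*$ and $Z=W^*$. The bundle $E^*$ is stable of negative degree,
so $H^0(E^*)=0$ and the connecting map $Z\to H^1(G)$ is injective. We
obtain a point $(G,Z)$ of $Y$.

Conversely, extensions of $Z\otimes\oc$ by $G$ are classified by their
connecting maps in $\Hom(Z,H^1(G))$. So for any $(G,Z)\in Y$, the inclusion
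$Z\subset H^1(G)$ determines a sequence $(*)$, and hence a bundle $E$ of
determinant $L$. Let $Y_0\subset Y$ be the set where $E$ is stable and
$H^1(E)=0$. On $Y_0$, dualizing $(*)$ gives a point $(E,Z^*)$ of $X_0$.
These constructions are inverse bijections between $X_0$ and $Y_0$.

Both constructions can be made in families over the varieties $\tgr$ lying
above $X$ and $Y$. For the first, take the cokernel of the evaluation map
on the tautological subbundle, dualize, and take the connecting map for
$p_*$. For the second, work over an affine open set $S$, with its family
$\mathcal G$ and tautological subbundle
$\mathcal Z\subset R^1p_*\mathcal G$. Since $S$ is affine,
$$\Ext^1_{S\times C}(p^*\mathcal Z,\mathcal G)
=\Hom_S(\mathcal Z,R^1p_*\mathcal G),$$
so the inclusion gives a family of sequences $(*)$. It follows that $X_0$
and $Y_0$ are open and that both bijections are morphisms. As $X$ and $Y$
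are irreducible, they are birational.
\end{proof}

\begin{prop}
Let $V$ and $V'$ be bundles of weight one on $SU(r,L)$, of ranks $N\ge N'$.
After shrinking $U$, we have $V\cong V'\oplus V''$ with $V''$ of weight
one. Moreover:
\begin{itemize}
\item[(a)] if $0\le k\le N'$, then $\gr(k,V)\succeq\gr(k,V')$;
\item[(b)] if $N'\le k\le N$, then $\gr(k,V)\succeq\gr(k-N',V'')$.
\end{itemize}
\end{prop}

\begin{proof}[Proof of Proposition 3]
Take an affine $U$ over which both bundles are defined. The bundles
$\mathcal Hom(V',V)$ and $\mathcal Hom(V,V')$ have weight $0$, so they
descend to $U$, where they are generated by sections. Hence there are
equivariant maps $i:V'\to V$ and $q:V\to V'$ such that $qi$ is the identity
at one chosen point. Shrink $U$ until $qi$ is invertible, and put
$V''=\ker q$.

(a) A subspace of a fiber of $V'\oplus V''$ which projects injectively to
$V'$ is the graph of a unique linear map from its image to $V''$. So an
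invariant dense open subset of $\tgr(k,V)$ is, equivariantly, the total
space of $\mathcal Hom(\mathcal W,V'')$ over $\tgr(k,V')$, where
$\mathcal W$ is the tautological subbundle. This bundle has weight $0$,
because $\mathcal W$ and $V''$ have the same weight. Therefore a dense open
subset of $\gr(k,V)$ is the total space of an ordinary vector bundle on
$\gr(k,V')$, and such a bundle is Zariski locally trivial.

(b) The argument for (a) used only that the two summands have the same
weight. So it applies to $V^*=(V'')^*\oplus(V')^*$. Passing to
annihilators, and noting that $N-k\le\rank V''$, we get
\[
\gr(k,V)=\gr(N-k,V^*)\succeq\gr(N-k,(V'')^*)=\gr(k-N',V''). \qedhere
\]
\end{proof}

We can now run Euclid's algorithm.

\begin{prop}
Let $r\ge1$ and $k\ge0$, and suppose that $h=(r,k)$ divides $\deg L$. If
$V$ is a bundle of weight one on $SU(r,L)$ with $\rank V\ge r+k$, then
$$\gr(k,V)\succeq SU(h,\oc).$$
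\end{prop}

\begin{proof}[Proof of Proposition 4]
We use induction on $r+k$.

Suppose $k=0$. Then $h=r$ divides $\deg L$, and $\gr(0,V)$ is a dense open
subset of $SU(r,L)\cong SU(h,\oc)$.

Suppose $k\ge r$. Proposition 3(b), with $V'=\cE_x$, gives
$$\gr(k,V)\succeq\gr(k-r,V'').$$
Here $\rank V''=\rank V-r\ge r+(k-r)$, so the inductive hypothesis applies
to the pair $(r,k-r)$.

Suppose $0<k<r$. Twist so that $k\le\chi(r,L)<k+r$. This leaves $V$ and
$\gr(k,V)$ unchanged, and $h$ still divides $\deg L$. Now
$k\le\rank\cH^0_{r,L}<\rank V$, so Propositions 3(a) and 2 give
$$\gr(k,V)\succeq\gr(k,\cH^0_{r,L})\succeq\gr(k,\cH^1_{r-k,L^{-1}}).$$
By Proposition 2 the last bundle has rank at least $r=(r-k)+k$, so the
inductive hypothesis applies to the pair $(r-k,k)$.
\end{proof}

\section{The Main Theorem}

\begin{proof}[Proof of Second Theorem]
Twist so that $k=\chi(r,L)$ satisfies $0\le k<r$. As
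$k\equiv\deg L\pmod r$, we have $h=(r,k)=(r-k,k)$. If $k=0$, then $h=r$ and
$SU(r,L)\cong SU(h,\oc)$. If $k>0$, then $\cH^0_{r,L}$ has rank exactly
$k$, so $\gr(k,\cH^0_{r,L})$ is a dense open subset of $SU(r,L)$.
Propositions 2 and 4 give
$$SU(r,L)\succeq\gr(k,\cH^1_{r-k,L^{-1}})\succeq SU(h,\oc).$$
The dimension of the affine factor is given by (F1).
\end{proof}

\begin{proof}[Proof of Main Theorem]
For $g\ge2$, apply the Second Theorem with $h=1$ and note that $SU(1,\oc)$
is a point. For $g=1$, there is exactly one stable bundle of given rank and
determinant when the rank and degree are coprime \cite{Ati,Tu}, so
$SU(r,L)$ is a point. Finally, in cases A and B we have
$(r,d')=(r,d)=1$.
\end{proof}

\begin{remark}
Butler illustrates the failure of Newstead's induction with $g=6$, $r=5$
and $\deg L=27$, where $k=2$. Here Proposition 2 leads to $2$-planes in a
bundle of rank $42$ on $SU(3,-27)$. Twist this space to $SU(3,18)$, where
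$\cH^0$ has rank $3$. Proposition 3(a) splits off an affine space of
dimension $2(42-3)=78$. A second use of Proposition 2 leads to $2$-planes
in $H^1$ of a fixed line bundle of degree $-18$. Thus $SU(5,27)$ is
birational to $\mathbb A^{78}\times\operatorname{Gr}(2,23)$, which has the
correct dimension $120$.
\end{remark}

\begin{remark}
For $r=13$ and $d=5$, the genera $g\equiv20\pmod{30}$ are left open in
\cite[Remark 4]{But}. In our proof the pairs $(r,k)$ are
$$(13,5),\quad(8,5),\quad(3,5),\quad(3,2),\quad(1,2)$$
for every $g\ge2$. At the last pair the base is a point, and $\gr(2,V)$ is
an ordinary Grassmannian.
\end{remark}

\section{Conjectures}

Conjecture 1 of \cite{But} asserts rationality when $(r,d)=1$ and $d$
divides $r+\delta$, with $\delta$ as in case B. It has been known since
\cite{KS}, and it is a case of the Main Theorem. Butler proposed to deduce
it from his Conjecture 2, a vanishing statement for the kernel of a
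surjection onto $E$ from a sum of line bundles of degree $0$. Our proof
neither uses nor proves that statement.

The Second Theorem reduces the rationality conjecture in arbitrary degree
\cite[Conjecture 1.1]{BY} to the spaces $SU(h,\oc)$. Euclid's algorithm
stops at these spaces, and for $h>1$ our method says nothing about their
rationality.

\end{document}
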